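\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A short proof of the global stability of non-critical wavefronts
for delayed monostable reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the monostable equation
$u_t(t,x)=u_{xx}(t,x)-u(t,x)+g(u(t-h,x))$, $x\in\R$, $t>0$, with an increasing
Lipschitz birth function $g$ that need not be concave or lie below its tangent
at $0$. Solar and Trofimchuk proved that each non-critical wavefront of this
equation attracts all bounded non-negative solutions which initially have the
same leading term at $-\infty$ and are separated from zero at $+\infty$. We give
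a short proof of their theorem under the same hypotheses. It consists of one
family of smooth super- and sub-solutions and one linear estimate. It needs no
auxiliary nonlinearity, no construction of nonlinear stationary barriers, no
$\omega$-limit sets and no uniqueness theorem for wavefronts.
\end{abstract}

\section{Introduction and main result}\label{s1}

Fix $h\ge0$, write $\Pi_0=[-h,0]\times\R$, and consider the Cauchy problem
\begin{align}
u_t(t,x)&=u_{xx}(t,x)-u(t,x)+g(u(t-h,x)),\quad t>0,\ x\in\R,\label{e1}\\
u(s,x)&=w_0(s,x),\quad (s,x)\in\Pi_0.\label{e2}
\end{align}
The initial function is continuous, is locally H\"older continuous in $x$
uniformly in $s$, and satisfies
\begin{description}
\item[$(IC1)$] $w_0$ is non-negative and bounded on $\Pi_0$;
\item[$(IC2)$] $\liminf_{x\to+\infty}\min_{s\in[-h,0]}w_0(s,x)>0$.
\end{description}
The birth function $g:\R_+\to\R_+$ is monostable in the following sense.

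\medskip
\noindent\textbf{(H)} The only fixed points of $g$ are $0$ and $\kappa>0$, and
$g$ is Lipschitz continuous on $\R_+$ with constant $L$. Within some distance
$\delta_0>0$ of the fixed points $g$ is of class $C^1$, with $g'(0)>1$ and
$g'(\kappa)<1$. For some $C_0>0$ and $\theta\in(0,1]$, the bound
$|g'(u)-g'(0)|\le C_0u^\theta$ holds on $(0,\delta_0]$.
\medskip

In particular, $g(u)>u$ on $(0,\kappa)$ and $g(u)<u$ on $(\kappa,\infty)$.
Problem \eqref{e1}, \eqref{e2} has a unique classical solution that is bounded
on finite time intervals, and this solution is non-negative \cite{F}.

A wavefront is a solution $\phi(x+ct)$ of \eqref{e1} whose profile is positive,
with $\phi(-\infty)=0$ and $\phi(+\infty)=\kappa$. We need only the following
facts about wavefronts. They are contained in Proposition~1 and Theorems~1.1
and~1.4 of \cite{TPT} (we use the numbering of the arXiv version, where the
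smaller root is called $\lambda_2$). For $h=0$ they are classical.

\begin{proposition}\label{P1}
Let $g$ be strictly increasing and satisfy {\rm\textbf{(H)}}. There is $c_*>0$
such that wavefronts exist precisely for $c\ge c_*$. If $c>c_*$, the strictly
convex function
\[
\chi_0(\nu)=\nu^2-c\nu-1+g'(0)e^{-\nu ch}
\]
has two zeros $0<\lambda_1(c)<\lambda_2(c)$, and there is a profile normalised by
\begin{equation}\label{norm}
\lim_{z\to-\infty}e^{-\lambda_1(c)z}\phi(z)=1.
\end{equation}
Every such profile satisfies $\phi'>0$ on $\R$ and
$\lim_{z\to-\infty}e^{-\lambda_1(c)z}\phi'(z)=\lambda_1(c)$.
\end{proposition}

Put $\eta_\nu(z)=\min\{e^{\nu z},1\}$. Our purpose is to give a simpler proof of
the main theorem of Solar and Trofimchuk \cite[Theorem~1]{ST}.

\begin{theorem}\label{T1}
Let $g$ be strictly increasing and satisfy {\rm\textbf{(H)}}, let $c>c_*$, and
let $\phi$ be a profile of speed $c$ normalised by \eqref{norm}. Suppose that
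$w_0$ satisfies $(IC1)$, $(IC2)$ and, for some $A>0$,
\[
\lim_{x\to-\infty}w_0(s,x)e^{-\lambda_1(c)(x+cs)}=A
\quad\text{uniformly in } s\in[-h,0].
\]
Then, with $a=(\lambda_1(c))^{-1}\ln A$, the solution of \eqref{e1}, \eqref{e2}
satisfies
\begin{equation}\label{conv}
\lim_{t\to\infty}\,\sup_{x\in\R}
\frac{|u(t,x)-\phi(x+ct+a)|}{\eta_{\lambda_1}(x+ct)}=0.
\end{equation}
\end{theorem}

The point of the theorem is that the subtangency condition $g(u)\le g'(0)u$ is
not assumed, so the minimal front may be pushed. Under hypotheses that imply
subtangency, this convergence was obtained by Wang, Li and Ruan \cite{WLR}. They
used the squeezing method of Chen \cite{C}, which had been adapted to monostable
lattice equations by Chen and Guo \cite{CG} and by Ma and Zou \cite{MZ}. In that
method one first controls the tail of the solution by stationary barriers of the
type $Ae^{\lambda_1z}\pm Me^{\mu z}$, $z=x+ct$, suitably truncated. The upper
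barrier relies on subtangency. For equations without delay, also in periodic
media, Hamel and Roques \cite{HR} treated general monostable reactions by
trapping the solution between shifted fronts and then reducing the shifts.

With delay, we know of no proof of Theorem~\ref{T1} in this generality other than
the original one. (The later papers \cite{S,ST22} go in other directions:
non-monotone or non-local reactions, and asymptotic phase.) In \cite{ST} the
missing upper barrier is built by perturbing the rapidly decaying solution of the
profile equation, which must first be shown to be increasing and unbounded. The
lower bound comes from a separate global stability theorem for the case
$L=g'(0)$, applied to an auxiliary minorant of $g$. Convergence is then deduced
from a study of $\omega$-limit sets, the uniqueness theorem of \cite{TPT}, and a
local stability lemma.

All of this can be avoided by returning to the squeezing method and postponing
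the control of the tail. We first show that a relative error $q$, small or large,
can be exchanged for a shift $Cq$ of the front (Lemma~\ref{L2}). This gives the
crude bound $u\le Ke^{\lambda_1z}$. Once this bound is known,
$g(u)-g'(0)u$ is a source term of order $e^{\mu z}$ with $\mu>\lambda_1$,
\emph{and its sign no longer matters}. A linear comparison then yields the exact
tail, uniformly in time (Lemma~\ref{L3}). A second use of Lemma~\ref{L2}, with
small $q$, removes the shift.

The individual tools are not new. Exchanging amplitude for shift is the idea of
Fife and McLeod \cite{FM}, and the multiplicative form of the barriers is that of
\cite{CG}; see also \cite{MZ,WLR}. The difference quotient of $g$ near $\kappa$
is handled as in \cite{ST15,ST}. The concluding argument by contradiction follows
the scheme of \cite{C,CG}. What we add is the replacement of subtangency by the
crude bound, and the resulting short proof.

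Section~\ref{s2} contains the comparison principle and the barriers,
Section~\ref{s3} the estimate of the tail, and Section~\ref{s4} the proof of
Theorem~\ref{T1}.

\section{Super- and sub-solutions}\label{s2}

From now on the hypotheses of Theorem~\ref{T1} are in force. We write
$\lambda=\lambda_1(c)$ and $\eta=\eta_\lambda$, and we rename $\phi(\cdot+a)$ as
$\phi$, so that $\phi(z)\sim Ae^{\lambda z}$ at $-\infty$. Set
$w(t,z)=u(t,z-ct)$ and, for any function $v(t,z)$,
\[
\cP v=v_t-v_{zz}+cv_z+v,\qquad \hat v(t,z)=v(t-h,z-ch).
\]
Then $\cP w=g(\hat w)$ for $t>0$, every translate of $\phi$ solves the same
equation, and
\begin{equation}\label{init}
\lim_{z\to-\infty}w(s,z)/\phi(z)=1\quad\text{uniformly in } s\in[-h,0].
\end{equation}
Both $\phi/\eta$ and $\eta/\phi$ are bounded. Hence \eqref{conv} says that
$w(t,\cdot)/\phi\to1$ uniformly on $\R$.

Since $\phi$ is bounded, its equation gives
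$\phi'(z)=\int_z^\infty e^{c(z-y)}[g(\phi(y-ch))-\phi(y)]\,dy$, so
$\phi'(+\infty)=0$. Together with Proposition~\ref{P1}, this shows that
\begin{equation}\label{ld}
\phi'/\phi \text{ is continuous and positive, with limits $\lambda$ at $-\infty$
and $0$ at $+\infty$.}
\end{equation}

The following form of the maximum principle is standard. It is valid for every
$h\ge0$.

\begin{lemma}\label{L1}
Let $v$ be continuous on $[T-h,\infty)\times\R$, bounded below on finite time
intervals, and of class $C^{1,2}$ for $t>T$. If $v\ge0$ for $t\in[T-h,T]$ and
$\cP v\ge L\min\{\hat v,0\}$ for $t>T$, then $v\ge0$ everywhere.
\end{lemma}

\begin{proof}
Let $\omega=e^{Nt}\cosh z$ with $N=c+1+Le^{ch}$. Then
$\cP\omega\ge(N-c)\omega>Le^{ch}\omega\ge L\hat\omega$. For $\varepsilon>0$, the
function $V=v+\varepsilon\omega$ is positive for $t\le T$ and tends to $+\infty$
as $|z|\to\infty$, locally uniformly in $t$. Suppose that $V$ first vanishes at a
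time $t_0>T$, at a point $z_0$. At $(t_0,z_0)$ we have $V=V_z=0$, $V_t\le0$ and
$V_{zz}\ge0$, so $\cP V\le0$. But $\hat v\ge-\varepsilon\hat\omega$ there, so
$\cP V\ge\varepsilon(\cP\omega-L\hat\omega)>0$, a contradiction. Thus $V>0$, and
we let $\varepsilon\to0$.
\end{proof}

Let $G(s,z)=(4\pi s)^{-1/2}\exp(-s-(z-cs)^2/(4s))$ be the fundamental solution of
$\cP$. It is positive, and $\int G(s,z)\,dz\le1$. If $v$ is bounded and
continuous for $t\ge T$, and $\cP v\ge-\varepsilon$ for $t>T$ with
$\varepsilon\ge0$, then
\begin{equation}\label{heat}
v(T+s,z)\ge\int_\R G(s,z-y)\,v(T,y)\,dy-\varepsilon,\qquad s>0.
\end{equation}
This is Lemma~\ref{L1}, with $h=0$, applied to the difference of the two sides.

We treat upper and lower estimates together by fixing a sign
$\sigma\in\{1,-1\}$. Because $g$ is increasing and Lipschitz,
\begin{equation}\label{mon}
\sigma(g(\xi)-g(\zeta))\ge L\min\{\sigma(\xi-\zeta),0\},\qquad \xi,\zeta\ge0.
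\end{equation}
Define the relative error
\[
\rho_\tau(t,z)=\sigma\Big(\frac{w(t,z)}{\phi(z+\sigma\tau)}-1\Big).
\]
Thus $\rho_\tau\le q$ means $w\le(1+q)\phi(z+\tau)$ when $\sigma=1$, and
$w\ge(1-q)\phi(z-\tau)$ when $\sigma=-1$.

\begin{lemma}\label{L2}
Let $Q>0$ and $1+\sigma Q>0$. There are $C,\gamma>0$ such that, for all
$q\in(0,Q]$, $\tau\in\R$ and $T\ge0$, the inequality $\rho_\tau\le q$ on
$[T-h,T]\times\R$ implies
\[
\rho_{\tau+Cq}(t,z)\le p(t):=q\min\{1,e^{-\gamma(t-T)}\},
\qquad t\ge T-h,\ z\in\R.
\]
\end{lemma}

\begin{proof}
We first choose the constants. For $r>0$ and $s\in(0,Q]$, the difference quotient
\[
F(r,s)=\frac{g((1+\sigma s)r)-g(r)}{\sigma sr}
\]
lies in $[0,L]$. With $F(r,0)=g'(r)$, it is continuous for $r$ near $\kappa$ and
$s\in[0,Q]$. Moreover $F(\kappa,s)<1$ on $[0,Q]$, because $g'(\kappa)<1$ and
$(g(u)-u)(u-\kappa)<0$ for $0<u\ne\kappa$. By compactness, there are $k\in(0,1)$
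and $b\in\R$ such that
\[
F(\phi(y-ch),s)\le k\quad\text{for } y\ge b,\ s\in(0,Q].
\]
By \eqref{ld}, $d=\inf_{y\le b}\phi'(y)/\phi(y)>0$. Take $\gamma>0$ small, and
then $C$ large, so that
\begin{equation}\label{const}
(1-ke^{\gamma h})\,\phi(b-ch)\ge\gamma\kappa,\qquad
C\gamma d\min\{1,1+\sigma Q\}\ge\gamma+Le^{\gamma h}.
\end{equation}

Now consider
\[
W(t,z)=(1+\sigma p(t))\,\phi(y),\qquad
y=z+\sigma\big(\tau+C(q-p(t))\big).
\]
Let $t>T$, and write $r=\phi(y-ch)$ and $\hat p=p(t-h)$. Then $p'=-\gamma p$ and
$p\le\hat p\le\min\{e^{\gamma h}p,Q\}$. The equation for $\phi$ gives
\[
\sigma\cP W=\sigma g(r)
+p\,\big[C\gamma(1+\sigma p)\phi'(y)-\gamma\phi(y)+g(r)\big].
\]
Since $\hat W=(1+\sigma\hat p)\,\phi(y-ch-\sigma C(\hat p-p))$, and $\phi$ and
$g$ are increasing,
\[
\sigma g(\hat W)\le\sigma g((1+\sigma\hat p)r)
=\sigma g(r)+\hat p\,rF(r,\hat p).
\]
Subtracting and using $g(r)\ge r$, we find
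\[
\sigma\big(\cP W-g(\hat W)\big)\ge
p\,\Big[C\gamma(1+\sigma p)\phi'(y)-\gamma\phi(y)
+\big(1-e^{\gamma h}F(r,\hat p)\big)r\Big].
\]
If $y\ge b$, the bracket is at least
$-\gamma\kappa+(1-ke^{\gamma h})\phi(b-ch)$. If $y\le b$, it is at least
$(C\gamma(1+\sigma p)d-\gamma-Le^{\gamma h})\phi(y)$, because $r\le\phi(y)$. Both
quantities are non-negative by \eqref{const}.

Therefore, by \eqref{mon}, the function $v=\sigma(W-w)$ satisfies
\[
\cP v\ge\sigma(g(\hat W)-g(\hat w))\ge L\min\{\hat v,0\},\qquad t>T.
\]
For $t\in[T-h,T]$ we have $W=(1+\sigma q)\phi(z+\sigma\tau)$, so $v\ge0$ there by
hypothesis. Lemma~\ref{L1} and the monotonicity of $\phi$ now give
\[
\sigma w\le\sigma W\le\sigma(1+\sigma p)\,\phi(z+\sigma(\tau+Cq)),
\qquad t\ge T-h,
\]
which is the assertion.
\end{proof}

\section{Persistence of the leading term, uniformly in time}\label{s3}

Persistence of the leading term at each fixed time is discussed in
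\cite[Section~4]{ST}. We need it uniformly in time.

\begin{lemma}\label{L3}
There is $K>0$ such that $w(t,z)\le K\eta(z)$ for all $t\ge-h$, $z\in\R$.
Moreover,
\[
\lim_{z\to-\infty}w(t,z)/\phi(z)=1\quad\text{uniformly in } t\ge-h.
\]
\end{lemma}

\begin{proof}
By \eqref{init} and $(IC1)$, $w\le(1+q)\phi$ on $\Pi_0$ for some $q>0$.
Lemma~\ref{L2}, with $\sigma=1$ and $Q=q$, gives $w(t,z)\le(1+q)\phi(z+Cq)$ for
all $t\ge-h$. Hence $w\le K\eta$ and $\phi\le K\eta$ for some $K$.

Fix $\mu\in(\lambda,\lambda_2(c))$ with $\mu\le(1+\theta)\lambda$. Then
$\chi_0(\mu)<0$ and $\eta(z)^{1+\theta}\le e^{\mu z}$ on $\R$. By
\textbf{(H)}, $|g(u)-g'(0)u|\le C_1u^{1+\theta}$ for all $u\ge0$ and some $C_1$.
So the linear operator $\cL v=\cP v-g'(0)\hat v$ satisfies
\[
|\cL(w-\phi)|\le2C_1K^{1+\theta}e^{\mu z},\qquad
\cL e^{\lambda z}=0,\qquad \cL e^{\mu z}=|\chi_0(\mu)|e^{\mu z}.
\]
Given $\varepsilon>0$, consider the two functions
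\[
v=\varepsilon e^{\lambda z}+Me^{\mu z}\pm(w-\phi),
\]
which are bounded below. If $M$ is large, then $\cL v\ge0$ for $t>0$, and also
$v\ge0$ on $\Pi_0$, by \eqref{init} and the boundedness of $w-\phi$. Since
$0<g'(0)\le L$, we have $\cP v\ge g'(0)\hat v\ge L\min\{\hat v,0\}$, and
Lemma~\ref{L1} yields
\[
|w(t,z)-\phi(z)|\le\varepsilon e^{\lambda z}+Me^{\mu z},
\qquad t\ge-h,\ z\in\R.
\]
Divide by $\phi(z)\sim Ae^{\lambda z}$, let $z\to-\infty$, and then let
$\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{s4}

Fix $\sigma\in\{1,-1\}$ and put
\[
E(\tau)=\limsup_{t\to\infty}\,\sup_{z\in\R}\rho_\tau(t,z).
\]
It suffices to show that $E(0)\le0$, since this inequality for both signs means
that $w(t,\cdot)/\phi\to1$ uniformly. Observe that
\begin{equation}\label{der}
\partial_\tau\rho_\tau(t,z)=-\frac{w(t,z)}{\phi(z+\sigma\tau)}\cdot
\frac{\phi'(z+\sigma\tau)}{\phi(z+\sigma\tau)}.
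\end{equation}
By Lemma~\ref{L3} and \eqref{ld}, this derivative is bounded and tends to $0$ as
$z\to+\infty$. Both statements are uniform in $t\ge-h$ and in $\tau$ from bounded
sets. In particular, $E$ is finite and continuous.

\medskip
\noindent\underline{Step I: $E(\tau)\le0$ for some $\tau\ge0$.}
For $\sigma=1$, the quotient $w/\phi$ is bounded on $\Pi_0$, and we apply
Lemma~\ref{L2} with $T=0$.

For $\sigma=-1$ we wait one unit of time, since $w_0$ may have zeros. By
\eqref{init} and $(IC2)$, there are $m,\ell>0$ with $w(0,y)\ge m\phi(y)$ for
$|y|\ge\ell$. For any $z$, one of the intervals $[z,z+1]$ and
$[z+2\ell+1,z+2\ell+2]$ lies in $\{|y|\ge\ell\}$, and $w(0,\cdot)\ge m\phi(z)$ on
that interval. As $w\ge0$ and $\cP w\ge0$, inequality \eqref{heat} gives
\[
w(t,z)\ge m\phi(z)\min\{G(s,x):\ 1\le s\le1+h,\ |x|\le2\ell+2\},
\qquad t\in[1,1+h].
\]
Thus $\rho_0\le q$ on $[1,1+h]\times\R$ for some $q\in(0,1)$, and we apply
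Lemma~\ref{L2} with $Q=q$ and $T=1+h$.

\medskip
By Step I and continuity, there is a least $\tau_*\ge0$ with $E(\tau_*)\le0$.
Suppose, for a contradiction, that $\tau_*>0$.

\medskip
\noindent\underline{Step II: a gap on each left half-line.}
We claim that for every $R\in\R$ there is $\delta>0$ such that
\begin{equation}\label{gap}
\rho_{\tau_*}(t,z)\le-\delta\quad\text{for all } z\le R
\text{ and all large } t.
\end{equation}
By Lemma~\ref{L3}, $\rho_{\tau_*}\to\sigma(e^{-\sigma\lambda\tau_*}-1)<0$ as
$z\to-\infty$, uniformly in $t$. Hence there are $\beta>0$ and $Z<R$ such that
$\rho_{\tau_*}\le-\beta$ for $z\le Z$ and all $t$.

To treat $[Z,R]$, set $\psi(z)=\phi(z+\sigma\tau_*)$ and
$v=\sigma(\psi-w)=-\psi\rho_{\tau_*}$. Let $\varepsilon>0$. Since
$E(\tau_*)\le0$, we have $v\ge-\varepsilon$ for large $t$, and therefore
$\cP v\ge-L\varepsilon$ for large $t$, by \eqref{mon}. Also
$v\ge\beta\psi(Z-1)$ for $z\in[Z-1,Z]$. So \eqref{heat} gives, for large $t$,
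\[
v(t+1,z)\ge\beta\psi(Z-1)\int_{Z-1}^{Z}G(1,z-y)\,dy-(1+L)\varepsilon.
\]
The first term on the right has a positive minimum on $[Z,R]$, independent of
$\varepsilon$. Taking $\varepsilon$ small and using $\psi<\kappa$, we obtain
\eqref{gap}.

\medskip
\noindent\underline{Step III: reduction of the shift.}
Let $C$ be the constant of Lemma~\ref{L2} for $Q=1/2$. By the properties of
\eqref{der}, there are $B>0$ and $R$ such that, for all $t$ and all
$\tau\in[0,\tau_*]$,
\[
|\partial_\tau\rho_\tau|\le B\ \text{ for } z\in\R,\qquad
|\partial_\tau\rho_\tau|\le\frac1{4C}\ \text{ for } z\ge R.
\]
Take $\delta$ from \eqref{gap} for this $R$, and put
$\varepsilon=\min\{\tau_*,\delta/B,C\}$. For large $t$ we have
$\rho_{\tau_*}\le\varepsilon/(4C)$ on $\R$, because $E(\tau_*)\le0$.
Consequently, for large $t$,
\[
\rho_{\tau_*-\varepsilon}\le-\delta+B\varepsilon\le0\ \text{ if } z\le R,
\qquad
\rho_{\tau_*-\varepsilon}\le\frac{\varepsilon}{4C}+\frac{\varepsilon}{4C}
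\ \text{ if } z\ge R.
\]
Lemma~\ref{L2} applies with $\tau=\tau_*-\varepsilon$,
$q=\varepsilon/(2C)\le1/2$ and $T$ large. It gives
$E(\tau_*-\varepsilon/2)\le0$, contrary to the minimality of $\tau_*$. Hence
$\tau_*=0$, and the theorem is proved. \qed

\end{document}
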